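\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathcal E}}
\newcommand\M{{\mathcal M}}
\newcommand\Q{{\mathcal Q}}
\newcommand\Oo{{\mathcal O}}
\newcommand\s{\mathfrak{s}}
\newcommand\n{\mathfrak{n}}
\newcommand\vv{\mathfrak{v}}
\newcommand\pp{\mathfrak{p}}
\newcommand\sll{\mathfrak{sl}_2}
\newcommand\gl{\mathfrak{gl}_2}
\newcommand\p{\partial}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\bd{{\mathbf d}}
\newcommand\SD{\operatorname{SDiff}(2)}
\newcommand\Pf{\operatorname{Pf}}

\begin{document}

\title[Maximally symmetric PDE in 4D]{Maximally symmetric second order PDE in 4D\\
and deformations of the heavenly equations}
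\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-degenerate second order PDE in 4D is linearizable unless its contact symmetries depend on at most four functions of two variables, and we classify the equations that attain this bound. The only integrable ones are the five heavenly equations. We also find all equations with three copies of $\SD$. They are integrable, and they form a larger family than the symmetric deformations of Kruglikov and Morozov.
\end{abstract}

\maketitle

\section{Introduction and main results}

A linear second order PDE in 4D is invariant under shifts by its solutions, which depend on two functions of three variables. The five heavenly equations, classified by Doubrov and Ferapontov \cite{DF}, are not linearizable but still have very large symmetry. Kruglikov and Morozov \cite{KM} showed that each admits four copies of the algebra $\SD$ of area preserving vector fields.

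The main theorem of \cite{KM} lists the integrable equations that keep a given ideal of such an algebra, acting as it does on the undeformed equation. For the types I, II and III this ideal consists of three copies. The authors also conjectured that a non-degenerate second order PDE in 4D has at most four copies, and that only integrable equations have four.

Later work starts from integrability or from an ansatz. The existence of a dispersionless Lax pair is equivalent to half-flatness of the conformal structure on solutions \cite{CK}, and this forces the Monge-Amp\`ere property \cite{FKN,BFKN}. Further deformations were constructed in \cite{BFKN,PS,Kr}. The size of the symmetry algebra was computed for the examples in \cite{BFKN}, but we know of no general bound.

We start from an arbitrary non-degenerate equation. If it is not linearizable, then its symmetries depend on at most four functions of two variables (Theorem \ref{T1}). The bound is attained exactly by the heavenly equations and by the following ones (Theorem \ref{T2}):
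\begin{gather}
u_{xt}u_{yz}-u_{xz}u_{yt}=e^u,\label{E1}\\
\begin{split}
u_{xz}+u_{yt}+u_{xx}u_{yy}-u_{xy}^2&=x^2u_{xx}+2xy\,u_{xy}+y^2u_{yy}\\
&\quad+3(u-xu_x-yu_y),
\end{split}\label{E2}\\
u_{xz}+u_{yt}+u_{xx}u_{yy}-u_{xy}^2=xz,\label{E3}\\
F(x,y,z,t,P_1u,P_2u)=0.\label{E4}
\end{gather}
In \eqref{E4}, $P_1$ and $P_2$ are linear second order operators whose symbols span a pencil with a non-degenerate member. They are compatible, meaning that the solutions of $P_1f=P_2f=0$ depend on four functions of two variables (this always holds for constant coefficients). The curves $F=0$ in the plane $(P_1u,P_2u)$ are not straight lines.

Equation \eqref{E1} is the K\"ahler-Einstein equation, and \eqref{E2}, \eqref{E3} are special cases of the hyperheavenly equation of Pleba\'nski and Robinson \cite{PR,Ch}. None of \eqref{E1}--\eqref{E4} is integrable. So if copies are counted by arbitrary functions, the first half of the conjecture is true and the second is false.

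For Hamiltonian copies of $\SD$ (Definition \ref{D1}) the second half is true, and three copies are enough. The equations with three copies are exactly
\begin{equation}\label{E5}
\bd(N\bd u)\wedge(N-Q)(\bd u_t-\Psi\,\bd u)=0
\end{equation}
(Theorem \ref{T3}). Here $\bd$ is the differential in $x,y,z$, and $N$ is a constant $3\times3$ matrix with one Jordan block for each eigenvalue. The function $Q=Q(t)$ is not an eigenvalue of $N$, and $\Psi$ is a polynomial in $N$ with coefficients depending arbitrarily on $t$. All these equations are integrable (Theorem \ref{T4}). The deformations of types I, II, III in \cite{KM} have scalar $\Psi$, and the equations with non-scalar $\Psi$ are not equivalent to them.

All objects are complex analytic, and all statements are local, near generic points. Section \ref{S2} proves the bound, using the characteristic scheme of the symmetry algebra. Section \ref{S3} treats the case of equality and Section \ref{S4} the deformations. Integrability is studied in Section \ref{S5}.

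\section{Symmetry of second order PDE in 4D}\label{S2}

Let $J=J^1(\C^4)$ have coordinates $x^i,u,p_i$, where $(x^i)=(x,y,z,t)$. Put $\theta=p_idx^i-du$, $C=\ker\theta$ and $\omega=d\theta|_C$. A 2-jet over $j\in J$ is a Lagrangian plane $L\subset C_j$, given by a Hessian matrix $H$. We consider an equation $\E=\{F(x^i,u,p,H)=0\}$ with fibres $\E_j$, and assume that the matrix $F^{ik}=\p F/\p H_{ik}$ is non-degenerate. The heavenly equations are:
\begin{itemize}
\item[(N)] $u_{xz}+u_{yt}+u_{xx}u_{yy}-u_{xy}^2=0$;
\item[(D)] $u_{xt}u_{yz}-u_{xz}u_{yt}=1$;
\item[(III)] $u_{yt}-u_{xt}u_{zz}+u_{xz}u_{zt}=0$;
\item[(II)] $u_{xt}=u_{xz}u_{yt}-u_{xy}u_{zt}$;
\item[(I)] $c_1u_{xy}u_{zt}+c_2u_{xz}u_{yt}+c_3u_{xt}u_{yz}=0$, with $\sum c_i=0$, $c_i\ne0$.
\end{itemize}

\subsection{The size of the symmetry algebra}

The generating functions $f$ of contact symmetries solve a linear system on $J$. Let $\M=\mathcal D/\mathcal I$ be its $\mathcal D$-module, and let $I=\operatorname{gr}\mathcal I$ be the ideal of symbols, which consists of polynomials on $T^*J$. We use two standard facts.

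\begin{itemize}
\item[(F1)] At a generic point $j$ the leading Taylor terms of degree $k$ of the solutions form the annihilator of $I_k$ in $S^kT_j^*J$ (the Cartan-K\"ahler-Kuranishi theorem, see \cite{Ma}).
\item[(F2)] The characteristic variety of a coherent $\mathcal D$-module, and its multiplicities, do not depend on the choice of generators. In a short exact sequence the variety of the middle term is the union of the other two, and the multiplicities add \cite{Bj}.
\end{itemize}

Let the scheme defined by $I$ in $\PP T^*_jJ$ have dimension $d-1$ and degree $r$. By (F1) the $k$-jets of symmetries form a space of dimension $\sim rk^d/d!$. This is what we mean by \emph{$r$ functions of $d$ variables}, cf.\ \cite{KL}.

Let $\hat I\supset I$ be the intersection of the primary components of maximal dimension, and let $Z\subset\PP T^*J$ be its scheme. The ideal $I$ is closed under the Poisson bracket. So is $\hat I$: if $sa,sb\in I$ and $s$ is not a zero divisor modulo $\hat I$, then $s^2\{a,b\}\equiv\{sa,sb\}\equiv0\bmod\hat I$. Hence the linear forms in $\hat I$ span an integrable distribution $\Delta\subset TJ$, whose flows preserve $Z$. Symmetries preserve $Z$ as well, and every element of $\hat I_k^\perp$ is the leading term of a symmetry.

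The arguments below also apply to any subalgebra of symmetries defined by further linear equations.

\subsection{The characteristic curve}

Fix $L\in\E_j$. Choose contact coordinates in which $j=0$, the plane $L$ is $H=0$, and $F^{ik}=\delta^{ik}$ at $L$. Regard $\xi_i=\p_{x^i}+p_i\p_u$, $\eta_i=\p_{p_i}$ and $\mu=\p_u$ as coordinates on $T^*J$. Let $\Q\subset\PP L^*$ be the quadric $q=\xi\cdot\xi=0$. Let $B$ be the Hessian of $F$ with respect to $H$ at $L$, and let $S^2_0$ be the space of trace-free symmetric matrices.

\begin{lem}\label{L1}
Let $d\ge2$. The projection $(\xi,\eta,\mu)\mapsto\xi$ maps $Z$ isomorphically onto a subscheme $D\subset\Q$. Either $d=3$ and $D=\Q$, or $d=2$ and $D$ is a divisor of degree $r$. On $D$ we have
\begin{equation}\label{eta}
2\,\xi\cdot S\eta+B(S,\xi^2)=0\qquad\text{for all }S\in S^2_0.
\end{equation}
\end{lem}

\begin{proof}
The determining equation at $H\in\E_j$ has the symbol
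$$q_H=F^{ik}(H)(\xi+H\eta)_i(\xi+H\eta)_k.$$
So $I$ contains these quadrics and their derivatives along $\E_j$. At $H=0$, in the direction $S\in S^2_0$, we obtain $q$ and
$$q_S=2\,\xi\cdot S\eta+B(S,\xi^2),\qquad q_S'\equiv2\,S\eta\cdot S\eta\mod\xi.$$
They extend to nearby points as quadrics in $(\xi,\eta)$ lying in $I$. Since $\{\eta_i,\xi_k\}=\delta_{ik}\mu$, the ideal also contains
$$\{q_S,q\}=4\mu\,\xi\cdot S\xi+(\text{a cubic in }\xi,\eta).$$

For $v\neq0$ the map $S\mapsto Sv$ from $S^2_0$ to $\C^4$ is onto. Hence, where $\xi\ne0$, these equations express $\eta$ and $\mu$ as regular functions of $\xi$. Where $\xi=0$, the $q'_S$ give $\eta=0$, so the only possible point is $[\theta]$. In the chart $\mu=1$ the lowest order terms of our equations span a space containing all $\xi_i\xi_k$ and all $q_S'$. Thus $[\theta]$ is at most an isolated point, and it is not in $Z$. Finally, a subscheme of pure dimension one in $\Q$ is a divisor.
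\end{proof}

Write $\Q=\PP^1\times\PP^1$ and $\xi=a\otimes b$. If $D$ is a curve, let $(m,n)$ be its bidegree in $(a,b)$, with $m\ge n$ and $m+n=r$. The restrictions of $B$ to the two families of null planes are
$$B_1=B\bigl((a\otimes b)^2,(a\otimes b')^2\bigr),\qquad B_2=B\bigl((a\otimes b)^2,(a'\otimes b)^2\bigr).$$

\begin{lem}\label{L2}
Let $d=3$, or $d=2$ and $r\ge3$. Then one of the following holds.
\begin{itemize}
\item[(L)] $\eta=T\xi$ on $D$ for a symmetric matrix $T$.
\item[(S)] $B_2=0$ and $B_1=\alpha(a)(b\wedge b')^2$ for a binary quartic $\alpha\neq0$. Moreover $D=\{\delta(a)=0\}$ for a factor $\delta$ of $\alpha$, so that $r\le4$.
\end{itemize}
\end{lem}

\begin{proof}
Substituting $S=(a\otimes b')^2$ and $S=(a'\otimes b)^2$ into \eqref{eta}, we see that $B_1$ and $B_2$ vanish on $D$ for all $b'$ and $a'$.

Suppose that $D=\Q$ or $m\ge3$. As $B_2$ has degree 2 in $a$, it vanishes identically. So $B(\xi^2,\xi^2)=0$ on $\Q$. Then $B_1$, which is symmetric and biquadratic in $b,b'$, vanishes for $b=b'$. Therefore $B_1=\alpha(a)(b\wedge b')^2$, and $\alpha$ vanishes on $D$. If $\alpha\ne0$ we get (S). If $\alpha=0$, then $B(\xi^2,\zeta^2)$ on $\Q\times\Q$ is divisible by $\xi\cdot\zeta=(a\wedge a')(b\wedge b')$, where $\zeta=a'\otimes b'$. Thus it equals $-2(\xi\cdot\zeta)(\zeta\cdot T\xi)$ with $T$ symmetric, and \eqref{eta} gives (L).

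The remaining bidegrees are $(2,1)$ and $(2,2)$. For them $H^1(\Q,\Oo(1-m,1-n))=0$, so $\eta=T\xi$ for some matrix $T$. Consider the bilinear form $2(\xi\cdot\zeta)(\zeta\cdot T\xi)+B(\xi^2,\zeta^2)$ on $S^2_0$. It vanishes for $\xi\in D$, so its rank is at most $h^0(\Oo(2-m,2-n))\le2$. Its skew part, which therefore has rank at most 4, is a multiple of the action of $T-T^t\in\sll\oplus\sll$ on $S_0^2=\C^3\otimes\C^3$. A non-zero element acts there with rank at least 6, because a non-zero element of $\sll$ is a cyclic operator on $\C^3$. Hence $T=T^t$.
\end{proof}

\subsection{The Lagrangian case}

\begin{prop}\label{PL}
In case {\rm(L)}, if $d=3$ or $r\ge4$, then $\E$ is contact equivalent to a linear equation or to an equation \eqref{E4}.
\end{prop}

\begin{proof}
\emph{Step 1: symmetries are point transformations.} Since $D$ does not lie in a plane, $U=\Delta\cap C$ is spanned by the components of $\eta-T\xi$. It is Lagrangian, so $[U,U]\subset\Delta\cap C=U$. After a contact transformation $U=\langle\p_{p_i}\rangle$. Then symmetries are vector fields on the space $M^5$ with coordinates $(x^i,u)$, and $Z$ descends to $\PP T^*M^5$.

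\emph{Step 2: $\mu$ is linear in $\xi$ on $D$.} This is clear for $D=\Q$, so let $D$ be a curve. The components of a symmetry on $M^5$ generate $\M$. They satisfy the first order equations which say that $Z$ is preserved. By (F2), for every $\zeta\in Z$ there is $0\ne v\in TM^5$ such that the operator $\zeta\otimes v$ preserves $Z$. Regard $v$ as a linear form in $\xi,\mu$. Applying the operator to $q$ we get
\begin{equation}\label{rk1}
v\cdot q(\zeta,\cdot)=0\quad\text{on }D.
\end{equation}
The second factor cuts out on $\Q$ the two lines through $\zeta$.

Take $\zeta$ generic on a component $\ell$ of $D$, choosing $\ell$ of bidegree other than $(1,0)$ if $n\ge1$. We claim that $v=0$ on $D$. If $\ell$ is not a line, this follows from \eqref{rk1}. If $\ell$ is a line, then $v=0$ on $D'=D-\ell$, and there are two cases.

If $n\ge1$, then $v$ is a section of a line bundle on $\ell$ of degree $1-D'\cdot\ell=1-m<0$, so it vanishes. If $n=0$, we use the relations $\{\eta_k,q\}\in\hat I$. They show that each $\mu\xi_k$, and hence each $v\xi_k$, equals on $D$ a quadric in $\xi$. This quadric vanishes on $D'$, which has bidegree $(m-1,0)$ with $m-1\ge3$. So it is a multiple of $q$. Thus $v\xi_k=0$ on $D$ for all $k$, and the claim follows. As $D$ is not planar, $v$ involves $\mu$.

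\emph{Step 3: passing to vertical symmetries.} Now $\Delta$ has rank 5, and we may assume $\Delta=\langle\p_u,\p_{p_i}\rangle$. Then $D$ descends to the space $M^4$ with coordinates $x^i$. Symmetries project to vector fields on $M^4$ that preserve $D$. Let $\Pi$ be the space of quadrics containing $D$. It has dimension 1 or 2 and contains $q$, so it has finitely many reducible members up to scale.

The components of the projected fields generate a submodule of $\M$. Each of its characteristic covectors $\zeta$ satisfies \eqref{rk1} with some $0\ne v\in TM^4$, so $q(\zeta,\cdot)$ divides a member of $\Pi$. There are finitely many such $\zeta$ up to scale. By (F2) the ideal $\vv$ of vertical symmetries $f(x^i,u)\p_u$ has the same scheme $Z$ as the whole algebra.

\emph{Step 4: $\vv$ preserves a semilinear equation.} By (F1), $\vv$ is transitive on the fibres of $J\to M^4$, and its isotropy at $j$ contains all translations of $H$ by $\Pi^\perp$. So the symbols of $\E$ lie in $\Pi$. Vertical transformations act on $H$ by translations and scalings. If $\E_j$ is a hyperplane, its direction therefore depends only on $x^i$. Otherwise fix a generic section $g(x^i)$ of $\Pi$ that occurs as a symbol, and take the hyperplanes $g^{ik}H_{ik}=\mathrm{const}$ tangent to the fibres $\E_j$. In both cases $\vv$ preserves a non-degenerate equation $g^{ik}(x^l)u_{ik}=h(x^l,u,p)$. Thus all $f\in\vv$ satisfy
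$$g^{ik}(f_{ik}+2f_{ui}p_k+f_{uu}p_ip_k)+f_uh=h_uf+h_{p_i}(f_i+f_up_i).$$

\emph{Step 5: reduction to shifts.} Differentiating twice in $p$ we obtain
$$h_{ppp_i}(f_i+f_up_i)+f_uh_{pp}+fh_{upp}\equiv0\mod g.$$
Since $D$ is not planar, the coefficients of the $f_i$ vanish. If $h_{pp}\not\equiv0\bmod g$, we get $f_u=c(x^i,u)f$ on $\vv$. Otherwise $h_{pp}=\kappa g$, and $\kappa_p=0$ by the symmetry of $h_{ppp}$. A change of $u$ then makes $h=a^ip_i+b$. In this case $f_{uu}=0$ and $2g^{ik}f_{uk}=a^i_uf$, whence $a_uf_u+a_{uu}f=0$. So again $f_u=cf$, or else $a_u=0$ and $f_u$ is constant.

A change of $u$ makes $c=0$. Thus in all cases the shifts $f(x^i)\p_u$ have codimension at most one in $\vv$, and they have the same scheme $Z$. Their 2-jets are annihilated by $\dim\Pi$ or fewer independent linear operators with independent symbols in $\Pi$. The equation is invariant under translation by these 2-jets. If there is one such operator, $\E$ is linear. If there are two, they are compatible because $r\ge4$, and $\E$ is linear or of the form \eqref{E4}.
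\end{proof}

\subsection{The symplectic case}\label{Ssym}

We use the following model, which combines the symmetry algebras of \cite{KM} with the Pfaffian form of the heavenly equations (cf.\ \cite{DF,PS}). Choose an affine coordinate $\la$ on the $a$-line in which $\alpha$ is monic of degree 4. Put $A=\C[\la]/(\alpha)$. Let $\ve:A\to\C$ be the coefficient of $\la^3$, that is, the sum of the residues of $(\cdot)/\alpha$. On $V=A\oplus A$ put
$$\Omega(v,w)=v_1w_2-v_2w_1\in A,\qquad\omega=\ve(\Omega).$$
The form $\omega$ is symplectic. Let $X_\alpha$ be the set of Lagrangian planes $L$ with $\Pf\ve(\la\Omega)|_L=0$. On the graphs of $\ve$-symmetric operators $S$ this equation reads $\Pf[\la,S]=0$, and $[\la,S]$ takes all skew values. So $X_\alpha$ is a proper hyperplane section of the Lagrangian Grassmannian, and is therefore irreducible.

It contains $L_0=\{\deg v_i\le1\}$ and is preserved by $\sll(A)$. The stabilizer of $L_0$ is the constant subalgebra $\sll$. Hence $\sll(\n)$ has a 9-dimensional orbit through $L_0$ for every ideal $\n\subset A$ of dimension 3 or 4.

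The map $v\mapsto b_1v_1+b_2v_2$ embeds $\operatorname{Spec}A\times\PP^1$ into $\PP V^*$. For a factor $\delta$ of $\alpha$, let $Z_\delta$ be the part of the image where $\delta(\la)=0$. Its projection to $\PP L_0^*$ is the divisor $\delta=0$ on the Segre quadric. Put $\n=(\alpha/\delta)A$ and identify $V^*$ with $V$ by $\omega$. Then $Z_\delta$ spans $\n V$. The annihilator of the quadrics containing $Z_\delta$ consists of the forms $\ve(cv_iv_k)$, $c\in\n$, and their sums. These are the Hamiltonians of $\sll(\n)$.

\begin{prop}\label{PSy}
In case {\rm(S)} there is a conformally symplectic isomorphism $C_j\simeq V$ which takes $Z|_C$ to $Z_\delta$, and $\E_j$ to an open part of $X_\alpha$. Moreover $\Delta+C=TJ$ and $\dim\Delta=9-2r$. The linear isotropy algebra contains $\sll(\n)$, acting trivially on $\Delta$.
\end{prop}

\begin{proof}
The quadrics $q_H$ of a hypersurface annihilate the Hamiltonians that preserve it. So those of $X_\alpha$ vanish on $Z_\alpha$. In particular its null cone at $L_0$ is the Segre cone, and \eqref{eta} holds on $Z_\alpha$ with the form $B^0$ of $X_\alpha$. The first part of the proof of Lemma \ref{L2} applies to it. Since $Z_\alpha$ spans $V^*$, the quartic of $B^0$ is a non-zero multiple of $\alpha$.

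Identify $L$ with $L_0$ and scale $\omega$ so that the two quartics agree. Then $B-B^0$ vanishes on all null planes. As in Lemma \ref{L2}, the two solutions $\eta$ of \eqref{eta} on $D$ differ by $T\xi$ with $T$ symmetric. A symplectic shear fixing $L$ therefore takes $Z|_C$ to $Z_\delta$.

The map $V\to H^0(\Oo_D(1))=(A/\delta)^2$ is onto, so $\mu$ is a linear combination of $\xi,\eta$ on $Z$. This gives the claims about $\Delta$. The symmetries with leading terms in $\hat I_2^\perp$ vanish at $j$. Their linear parts kill $\Delta$ and form $\sll(\n)$. Hence $\E_j$ coincides near $L$ with the orbit of $L_0$.
\end{proof}

\begin{theorem}\label{T1}
A non-degenerate second order PDE in 4D is either contact equivalent to a linear equation, or its contact symmetries depend on at most four functions of two variables: $d\le2$, and $r\le4$ if $d=2$.
\end{theorem}

\begin{proof}
Suppose that $d=3$, or that $d=2$ and $r\ge5$. By Lemma \ref{L2} we are in case (L), so $\E$ is linear or of the form \eqref{E4}. For \eqref{E4} we have $B(\xi^2,\zeta^2)=cP(\xi)P(\zeta)$ on $\Q\times\Q$, where $c\neq0$ and $P\ne q$ is a member of the pencil. By \eqref{eta} with $S=\xi^2$ we get $D\ne\Q$. Moreover $B_1,B_2\ne0$, so $m,n\le2$. This contradicts the assumption.
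\end{proof}

\section{Maximally symmetric equations}\label{S3}

\subsection{Structure equations}

Consider case (S) with $r=4$. Then $TJ=C\oplus\Delta$, and the symmetry algebra is transitive by (F1). Its linear isotropy contains $\sll(A)$. Let $\s$ be the quotient of the isotropy by $\sll(A)$.

Modulo $\sll(A)$, an isotropy element preserves $L_0=\C^2\otimes\C^2$ and acts on it through the copy of $\gl$ that belongs to the $a$-line. This determines its action on $V=H^0(\Oo_D(1))$. So $\s$ is a subalgebra of $\gl$ preserving $\C\alpha$. It acts naturally on the space $A=H^0(\Oo_{\{\alpha=0\}}(2))$ of values of $\Omega$. This action extends the standard one on the space $A_0=\ker\ve$ of polynomials of degree at most 2. It scales $\ve$ by a character $\chi$.

We regard $\gl$ as acting on $A_0$, and put $h=\la\p_\la-1$ and $e=\la^2\p_\la-2\la$. The stabilizer of $\C\alpha$ is $\langle1\rangle$ if $\alpha$ has at least three distinct roots. Otherwise a M\"obius transformation, which may send a root to infinity, gives
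$$\alpha=\la^3\text{ or }\la^2\text{ with stabilizer }\langle1,h\rangle,\qquad\alpha=\la^4\text{ with stabilizer }\langle1,h,e\rangle.$$
In each case $A_0$ has an invariant complement $\C a_*$ in $A$. For $\alpha=\la^4$ take $a_*=\la^3$; in the other cases the stabilizer acts semisimply.

Let $P\to J$ be the bundle of frames reduced to the linear isotropy group, divided by $SL_2(A)$. It is a local principal bundle with Lie algebra $\s$. It carries the tautological forms $\theta$ and $\Omega$, the latter with kernel $\Delta$, and the symmetries are transitive on it.

\begin{lem}\label{L3}
There is a unique connection $\sigma$ on $P$ such that
\begin{equation}\label{str}
\begin{gathered}
d\theta=-\chi(\sigma)\wedge\theta+\ve(\Omega),\qquad d\Omega=-\sigma\wedge\Omega+\theta\wedge M\Omega,\\
d\sigma=-\sigma\wedge\sigma+K(\Omega),
\end{gathered}
\end{equation}
where $M:A\to A$ and $K:A\to\s$ are constant and $K(a_*)=0$. We have $K(sa)=[s,K(a)]$ for $s\in\s$, and
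\begin{equation}\label{bia}
K(a)a-\ve(a)Ma=\Phi(a^2)
\end{equation}
for a linear map $\Phi$. The map $M$ is determined by $K$.
\end{lem}

\begin{proof}
For any connection, the covariant derivative of $\Omega$ restricted to $C$ has a class modulo $(C^*\otimes\s)\wedge\Omega$. This class does not depend on the connection, so it is invariant under $-1\in SL_2(A)$ and vanishes. Thus $d\Omega+\sigma\wedge\Omega=0$ on $C$ for some $\sigma$.

This determines $\sigma$ along $C$. Indeed, write $\Omega=\varpi^1\wedge\varpi^2$ with $A$-valued 1-forms $\varpi^i$. The kernel of $\sigma\mapsto\sigma\wedge\Omega$ on $V^*\otimes\s$ is a module over $\sll(A)$, hence over the algebra of $2\times2$ matrices over $A$. If it is non-zero, it contains a simple submodule $\langle\varpi^1(\la_0),\varpi^2(\la_0)\rangle\otimes s$, where $\alpha(\la_0)=0$ and $s\neq0$. Then all components of $s\Omega$ are multiples of $\Omega(\la_0)$, so $s$ has rank at most 1. But non-zero elements of $\gl$ have rank at least 2 on $A_0$.

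The $SL_2(A)$-invariant 2-forms on $T_jJ$ are the components of $\Omega$. The invariant 3-forms are their products with $\theta$. The curvature of $\sigma$ on $C$ is well defined modulo $\omega$. Since $\sll(A)$ is perfect, it is therefore invariant and has the form $K(\Omega)$. Adding $\theta\otimes s$ to $\sigma$ adds $\ve\otimes s$ to $K$, so the condition $K(a_*)=0$ fixes $\sigma$. This connection is invariant under all symmetries. Equations \eqref{str} follow, with constant and equivariant $K$ and $M$.

The identity $d^2\Omega=0$ gives $K(\Omega)\wedge\Omega=\ve(\Omega)\wedge M\Omega$. Suppose that a symmetric bilinear form $\kappa$ on $A$ satisfies $\kappa(\Omega,\Omega)=0$. Evaluating this 4-form on $(a,0),(1,0),(0,1),(0,b)$ gives $\kappa(a,b)=\kappa(ab,1)$. This proves \eqref{bia}. Finally $A_0\cdot A_0=A$, so $K$ determines $\Phi$, and then $M$.
\end{proof}

We will use Cartan's equivalence theorem \cite[Ch.~11]{Ol}. It says that two analytic $G$-structures with involutive $G$ and the same constant torsion are locally equivalent, by a map taking any given frame to any given frame. The self-equivalences depend on $s_k$ functions of $k$ variables, where $s_k$ is the last non-zero Cartan character.

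The coframes $(\theta,\sigma,\varpi^1,\varpi^2)$ form an $SL_2(A)$-structure on $P$. Its characters are $s_1=8$ and $s_2=4$. The cubic Hamiltonians give a prolongation of dimension $16=s_1+2s_2$, so it is involutive. Its torsion is determined by \eqref{str}. Indeed, by Cartan's lemma over $A$, a solution of $\tau^1\wedge\varpi^2=\varpi^1\wedge\tau^2$ in $A$-valued 2-forms is $\tau^i=\pi^i_k\wedge\varpi^k$ with $\pi$ trace-free.

Consequently $(\alpha,\s,K)$ determines the equation up to contact equivalence. Conversely, forms satisfying \eqref{str} define an equation $\Pf\ve(\la\Omega)=0$ with four functions of two variables in its symmetry algebra.

\subsection{Classification}

\begin{theorem}\label{T2}
The contact symmetries of a non-degenerate second order PDE in 4D depend on exactly four functions of two variables if and only if it is contact equivalent to a heavenly equation or to one of \eqref{E1}--\eqref{E4}.
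\end{theorem}

\begin{proof}
Case (L) leads to \eqref{E4} by Proposition \ref{PL}. Conversely, \eqref{E4} has $d=2$ and $r\le4$ by the proof of Theorem \ref{T1}, and the shifts give $r=4$. We turn to case (S).

\smallskip
\emph{The flat case.} If $K=0$, then $M=0$. Restricting to a leaf of $\sigma=0$, we see that the equation depends only on $\alpha$: it is the constant coefficient equation $X_\alpha$. By \cite[Theorem 1]{KM} the equations I, II, III, D, N are in case (S) with $r=4$. The root multiplicities of $\alpha$ are $(1,1,1,1)$, $(2,1,1)$, $(3,1)$, $(2,2)$ and $(4)$ respectively. The dilation $x^i\mapsto cx^i$, $u\mapsto c^2u$ gives $1\in\s$, and equivariance then forces $K=0$. For distinct roots $\la_i$, the equation $X_\alpha$ is $\Pf\sum\la_i\,dp_i\wedge dx^i=0$, which is (I). So the flat equations are exactly the heavenly ones.

\smallskip
\emph{The curved case.} Let $K\ne0$. Then $1\notin\s$ and $\s\ne0$. Up to conjugation, $\s$ is $\langle h+c\rangle$, $\langle e+c\rangle$ or $\langle h+c,e\rangle$, and the last two require $\alpha=\la^4$. Write $a=a_0+a_1\la+a_2\la^2\in A_0$. Polarizing \eqref{bia} on $A_0$ gives $K(a)b+K(b)a=2\Phi(ab)$. In particular
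\begin{equation}\label{tr}
2K(\la)\la=K(1)\la^2+K(\la^2)1.
\end{equation}

Let $\s=\langle h+c\rangle$, so that $K=k\otimes(h+c)$ with $k\circ(h+c)=0$. Up to a factor, $(c,k)$ is $(1,a_0)$, $(0,a_1)$ or $(-1,a_2)$. Only the second satisfies \eqref{tr}. For it $2\Phi(\la^3)=K(\la)\la^2\neq0$, so $\alpha\ne\la^3$. Hence $\alpha=\la^2$ or $\alpha=\la^4$.

Let $\s=\langle e+c\rangle$. Equivariance gives $c=0$ and $K=a_0e$, up to a factor.

Let $\s=\langle h+c,e\rangle$. Equivariance under $e$ gives
$$K(a)=\kappa a_0(h+c)+(\tfrac12\kappa a_1+\kappa'a_0)e.$$
If $\kappa\ne0$, equivariance under $h+c$ gives $c=1$, and \eqref{tr} reads $-\kappa\la^2=2\kappa\la^2$. So $\kappa=0$. The $(h+c)$-component of $\sigma$ is then closed, and restricting to a leaf of it we return to the previous case.

The factor in $K$ is removed by a constant rescaling of $(\theta,\Omega)$. So there are at most three curved equations:
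$$(\alpha,K)=(\la^2,\,a_1h),\qquad(\la^4,\,a_1h),\qquad(\la^4,\,a_0e).$$

\smallskip
\emph{Realization.} Equation \eqref{E1} has the symmetries $au_x+bu_y+a_x+b_y$, with $a,b$ arbitrary functions of $(x,y)$, and the analogous ones in $(z,t)$. Its fibres are those of (D), so $r=4$ and $\alpha=\la^2$. It has the solution
$$e^u=4(1+xt)^{-2}(1+yz)^{-2},$$
on which the conformal structure dual to the symbol is that of a product of two surfaces of equal non-zero curvature. This structure is not half-flat, whereas all solutions of (D) are \cite{KM}. So \eqref{E1} is the first curved equation.

For the other two put $\nu=x\,dy-y\,dx$ and $\tau=x\,dz+y\,dt$. Let $(\kappa,\rho)$ be either $(1,\,3(u-xp_1-yp_2))$ or $(0,\,xz)$, and put
\begin{align*}
\varpi^1&=dz+\la\,dy-\la^2(dp_1+\kappa y\nu-\rho\,dz)+\la^3(dp_4-6\kappa y\theta),\\
\varpi^2&=dt-\la\,dx-\la^2(dp_2-\kappa x\nu)-\la^3(dp_3-\rho\,dx-6\kappa x\theta).
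\end{align*}
Modulo $\la^4$, the coefficients of $\Omega=\varpi^1\wedge\varpi^2=\sum\Omega_i\la^i$ are
\begin{gather*}
\Omega_0=dz\wedge dt,\qquad\Omega_1=d\tau,\qquad\Omega_3=d\theta+6\kappa\,\tau\wedge\theta,\\
\Omega_2=dx\wedge dy+dp_2\wedge dz-dp_1\wedge dt-\kappa\,\nu\wedge\tau+\rho\,\Omega_0.
\end{gather*}
The equation $\Omega_2\wedge\Omega_2=0$ on Legendrian graphs is \eqref{E2} in the first case and \eqref{E3} in the second.

In the first case $d\Omega_2=-3\tau\wedge\Omega_2-3\theta\wedge\Omega_0$. So \eqref{str} holds with
$$\sigma=3\tau\,h,\qquad K(a)=3a_1h,\qquad Ma=-3a_0\la^2+6a_1\la^3.$$
In the second case $d\Omega_2=z\,dt\wedge\Omega_1$. So \eqref{str} holds with
$$\sigma=z\,dt\,e,\qquad K(a)=a_0e,\qquad M=0.$$
These data are equivariant, so they extend from $J$ to the trivial bundle $P$. By Cartan's theorem, \eqref{E2} and \eqref{E3} have $r=4$ and are the two remaining equations.
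\end{proof}

\section{Symmetric deformations}\label{S4}

\subsection{Copies of $\SD$}

Let $A'=\C[\Lambda]/(\delta)$ with $\delta$ monic of degree $k$. On $Y=A'\oplus A'$, with $A'$-valued coordinates $q_1,q_2$, put $\vartheta=q_2\,dq_1$ and $\Omega'=d\vartheta$. The vector fields preserving $\Omega'$ form the algebra $\SD\otimes A'$. It is a sum of $k$ copies of $\SD$, graded as in \cite{KM}.

\begin{dfn}\label{D1}
An equation \emph{admits $k$ copies of $\SD$} if, for some $A'$ of dimension $k$, there is a submersion $\pi:J\to Y$ with two properties. The form $\theta$ restricts to a contact form on the fibres of $\pi$, and every germ of a field in $\SD\otimes A'$ is the projection of a symmetry.
\end{dfn}

This covers the ideals used in \cite[Theorem 3]{KM}, but it does not prescribe how the symmetries act along the fibres. We write $C=C'\oplus C''$, where $C''=C\cap\ker d\pi$ and $C'$ is its $\omega$-orthogonal complement.

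\subsection{Classification of the deformations}

\begin{theorem}\label{T3}
A non-degenerate second order PDE in 4D admits four copies of $\SD$ if and only if it is contact equivalent to a heavenly equation. It admits three copies if and only if it is contact equivalent to an equation \eqref{E5}.
\end{theorem}

\begin{proof}
Let $k\in\{3,4\}$, and let $\pp$ be the algebra of symmetries preserving $\pi^*\Omega'$. We apply Section \ref{S2} to $\pp$.

\smallskip
\emph{Step 1: the isotropy.} The symbol module of $\SD\otimes A'$ defines a line bundle on the scheme $Z'=\operatorname{Spec}A'\times\PP^1\subset\PP T^*Y$, which we pull back to $J$. Since every field lifts, the components of the projected fields generate a submodule of $\M$ with these multiplicities. By (F2), the multiplicities of $\M$ along the lines of $Z'$ are at least those of $Z'$.

On the other hand, the symbol of the equation $L_{X_f}\pi^*\Omega'=0$ says that $\zeta\otimes\pi_*\zeta^\sharp\in\sll(A')$, where $\zeta^\sharp\in C$ is dual to $\zeta|_C$. Near $Z'$ we have $\pi_*\zeta^\sharp\ne0$, so there the characteristic scheme is contained in $Z'$. It follows that the lines of $Z'$ are components of the characteristic variety. By Lemma \ref{L1} we get $d=2$ and $Z'\subset Z$.

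The span of $Z'$ corresponds to the symplectic subspace $C'$. So we are in case (S), and $A'$ is a direct factor of $A$. By Proposition \ref{PSy} the isotropy of $\pp$ contains $\sll(A')$, acting trivially on $\ker d\pi$.

If $k=4$, the isotropy preserves $\Omega'$, so $\s=0$ and the equation is flat. Conversely, the flat model $J=V\times\C$ admits four copies. From now on $k=3$.

The isomorphisms between length three subschemes of $\PP^1$ extend uniquely to M\"obius transformations. So we may write $\alpha=\delta(\la)(\la-Q)$, choosing the generator $\Lambda$ so that $Q\ne\infty$. Here $Q$ is a $\pp$-invariant function on $J$, and $\delta(Q)\neq0$. By invariance, $\omega|_{C'}=\ve_j(\Omega')$ for a non-degenerate functional $\ve_j$ on $A'$. The equation $X_\alpha$ becomes
\begin{equation}\label{pf}
\Pf\ve_j\bigl((\Lambda-Q)\Omega'\bigr)\big|_L=0.
\end{equation}

\smallskip
\emph{Step 2: the contact form.} Let $\hat X$ denote the lift to $C'$ of a field $X$ on $Y$. The vertical part of $[\hat X_1,\hat X_2]$ is an $\sll(A')$-invariant 2-form. So it equals $R(\Omega'(X_1,X_2))$, where the $R(a)$ are $\pp$-invariant vertical fields depending linearly on $a\in A'$.

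The expressions $[\hat X,R(a)]$ and $\hat X(Q)$ are tensorial in $X$ and invariant under $-1\in SL_2(A')$. Hence they vanish. The $R(a)$ are brackets of lifts of constant fields, so they commute with each other and annihilate $Q$. They preserve $C''$, because the lifts do.

The fields $\hat X-R(\vartheta(X))$ therefore define a flat connection preserving $C''$, $R$ and $Q$. This gives $J=Y\times\mathcal F$, where $\mathcal F$ is a 3-manifold with a contact form $\theta''$, and
$$\theta=\theta''+\ve_j(\vartheta),\qquad\ve_j(a)=-\theta''(R(a)).$$
Choose coordinates on $\mathcal F$ in which $\theta''=p\,dt-du$ and one of the $R(a)$ is $\p_u$. Then $Q$ and the $\ve_j(a)$ are Poisson commuting functions of $(t,p)$. Near a generic point, an area preserving change of $(t,p)$ makes all of them functions of $t$.

\smallskip
\emph{Step 3: the equation.} Let $\ve'$ be the coefficient of $\Lambda^2$. Write $\ve_j=\ve_t=\ve'(\phi\,\cdot)$, where $\phi(t)\in A'$ is invertible, and put $\psi=\dot\phi/\phi$. Take a basis $e_i$ of $A'$, and set $q_1=xe_1+ye_2+ze_3$ and $p_i=\ve_t(q_2e_i)$. Then $\theta$ is the standard contact form, with $p_4=p$.

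Let $N$ and $\Psi$ be the matrices of multiplication by $\Lambda$ and $\psi$, acting on $\mathbf p=(p_1,p_2,p_3)$. The 2-form in \eqref{pf} is
$$\sum_{i=1}^3\bigl[(N-Q)(d\mathbf p-\Psi\mathbf p\,dt)\bigr]_i\wedge dx^i.$$
On the graph of $u$ it equals $\bd(N\bd u)+dt\wedge(N-Q)(\bd u_t-\Psi\,\bd u)$. Its Pfaffian is \eqref{E5}.

Conversely, every equation \eqref{E5} has the form \eqref{pf} with $\theta=\ve_t(\vartheta)+p\,dt-du$. If $X$ preserves $\Omega'$, then $L_X\vartheta=dg$ for an $A'$-valued function $g$. The field $X+\ve_t(g)\p_u+\dot\ve_t(g)\p_p$ preserves $\theta$, $t$ and $\Omega'$, so it is a symmetry.
\end{proof}

For diagonal $N$, equation \eqref{E5} is the following deformation of the general heavenly equation, with four arbitrary functions $Q,\psi_1,\psi_2,\psi_3$ of $t$:
$$\sum_{\text{cyclic }(ikl)}(\la_k-\la_l)(\la_i-Q)\,u_{kl}\,(u_{it}-\psi_iu_i)=0.$$
The other two Jordan types of $N$ deform the equations II and III.

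\begin{rk}
We have $R(a)=\ve_t(a)\p_u+\dot\ve_t(a)\p_p$. So $C'+[C',C']$ has rank 7 if $\Psi$ is scalar, and rank 8 otherwise. This rank is a contact invariant of the equation. Indeed, if $r=3$, then $C'$ is the span of $Z$. If $r=4$, then $\alpha$ has a simple root, so the equation is flat and the rank is 7 for every choice of $C'$. The deformations of types I, II, III in \cite{KM} have rank 7. Hence the equations \eqref{E5} with non-scalar $\Psi$ are not equivalent to any of them.
\end{rk}

\section{Geometry and Integrability}\label{S5}

The inverse of $F^{ik}$ defines a conformal structure on every solution. We call an equation \emph{integrable} if this structure is always half-flat. By \cite{CK} this is equivalent to the existence of a non-trivial dispersionless Lax pair. The heavenly equations are integrable \cite{KM}.

\subsection{Lax pairs}

\begin{theorem}\label{T4}
Every equation \eqref{E5} is integrable. Thus three copies of $\SD$ imply integrability.
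\end{theorem}

\begin{proof}
Pull all forms back to a solution, and put
$$\beta=\ve'(w\,\Omega'),\qquad w=\phi\,\frac{\Lambda-Q}{\Lambda-\la},$$
where $\la$ is the spectral parameter. In the model of Section \ref{Ssym}, the restriction of $\Omega$ to $L_0$ is a quadratic polynomial $\Sigma(\la)$ of decomposable 2-forms, whose kernels are null planes. The same holds on every generic $L\in X_\alpha$. The $A'$-component of $\Omega$ is $\phi(\Lambda-Q)\Omega'$, so the residue theorem gives $\beta=-\Sigma(\la)/\delta(\la)$. Thus $\beta$ is decomposable and has a null kernel.

For generic $\la$ the elements $1$, $(\Lambda-Q)^{-1}$, $(\Lambda-\la)^{-1}$ form a basis of $A'$. Hence there are functions $b,\gamma,\gamma'$ of $(t,\la)$ such that
$$w_t+b\,w_\la=\gamma w+\gamma'\phi.$$
Multiplying by $(\Lambda-Q)/w$ and applying $\ve'$, we find
$$b=\ve'\bigl((\Lambda-Q)\psi\bigr)\,\frac{\delta(\la)}{\la-Q}.$$
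On a solution $dt\wedge\ve'(\phi\,\Omega')=dt\wedge d\theta=0$, and $\Omega'$ is closed. Therefore, with $\la$ as a fifth coordinate,
$$d\beta=\gamma\,dt\wedge\beta+(d\la-b\,dt)\wedge\p_\la\beta.$$
The decomposable 3-form $\Theta=(d\la-b\,dt)\wedge\beta$ then satisfies $d\Theta=(b_\la+\gamma)\,dt\wedge\Theta$. So $\ker\Theta$ is an integrable rank 2 distribution, which is the Lax pair. Its leaves project to a 3-parameter family of null surfaces, and the conformal structure is half-flat by \cite{Pe}.
\end{proof}

\subsection{Non-integrable equations}

\begin{theorem}\label{T5}
None of the equations \eqref{E1}--\eqref{E4} is integrable. Hence the heavenly equations are the only integrable ones whose symmetries depend on exactly four functions of two variables.
\end{theorem}

\begin{proof}
Equation \eqref{E1} was treated in the proof of Theorem \ref{T2}. For the others we use the dependence of the Weyl tensor on fourth derivatives, as in \cite{FKN,BFKN}. By the Cauchy-Kovalevskaya theorem, the 4-jet of a solution can be changed by any multiple of $\xi^4$, where $\xi=a\otimes b$ is null. This changes the second derivatives of $F^{ik}$ by a multiple of $\xi\otimes\xi\otimes B(\xi^2,\cdot)$. Regard the two halves of the Weyl tensor as binary quartics in $b'$ and $a'$. They change by the corresponding multiples of $(b\wedge b')^2B_1$ and $(a\wedge a')^2B_2$.

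For \eqref{E4} both $B_1$ and $B_2$ are non-zero. So both halves are non-zero on a generic solution.

For \eqref{E2} and \eqref{E3}, the restriction $\Sigma$ of $\Omega$ to a solution is a frame of self-dual 2-forms. By \eqref{str} it satisfies $d\Sigma=-\sigma\wedge\Sigma$, with $\sigma$ taking values in $\sll$. So $\sigma$ is the Levi-Civita connection on $\Lambda^2_+$ of the metric determined by $\Sigma$ \cite{CDJM}. Its curvature is $K(\Sigma)$. Hence the metric is Einstein, and $W^+$ is proportional to the trace-free part of $K:A_0\to\sll\simeq A_0$. As $K$ has rank one, $W^+\neq0$. This half depends only on the 2-jet of the solution. Since $B_1\ne0$, the other half varies with the 4-jet, so it is generically non-zero as well.
\end{proof}

\begin{rk}
The tensor $W^+$ has Petrov type D for \eqref{E2} and type N for \eqref{E3}, so these two equations are not equivalent. They differ from \eqref{E1} by the quartic $\alpha$.
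\end{rk}

\section{Conclusion}

The conjecture of \cite{KM} is now decided in both readings discussed in the introduction. Four functions of two variables is the maximum for non-linearizable equations, but the number of functions does not detect integrability. By Proposition \ref{PSy}, equations \eqref{E1}--\eqref{E3} even have the same characteristic scheme as the first or second heavenly equation. Three Hamiltonian copies of $\SD$ do imply integrability. Two copies do not: the equation $u_{xt}u_{yz}-u_{xz}u_{yt}=Q(z,t,u_z,u_t)$ has two for every $Q$, and it is integrable only for special $Q$ \cite[Theorem 3]{KM}.

We have not classified the equations with two copies, which include the deformations of type D in \cite{KM}. Nor have we classified the equations with three functions of two variables that do not come from three copies of $\SD$; examples can be found in \cite{BFKN}. Lemma \ref{L2} restricts their characteristic curves to the bidegrees $(3,0)$ and $(2,1)$.

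\end{document}
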